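# Separating tropical cones by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Sergeev proved that finitely many closed max-times semimodules with zero intersection can be enclosed in archimedean halfspaces with zero intersection. Their proof uses nonlinear Perron–Frobenius theory and a perturbation argument. We give a half-page proof from the definitions. It follows one decreasing sequence of positive vectors until all coordinates drop at the same step, and reads the halfspaces off that step.

## 1. The theorem

Order $\mathbb R_+^n$ coordinatewise, and take maxima and minima of vectors coordinatewise. Write $x\ll y$ if $x_j<y_j$ for every $j$, and call $y$ *positive* if $0\ll y$. The signs $+$ and $-$ have their ordinary meaning.

A *semimodule*, or tropical cone, is a nonempty set $V\subseteq\mathbb R_+^n$ that is stable under $(x,y)\mapsto\max(x,y)$ and under multiplication by nonnegative scalars. *Closed* refers to the Euclidean topology.

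For $v,y\in\mathbb R_+^n$ with $y\neq0$, put
$$v/y=\max\{\lambda\ge 0:\lambda y\le v\}=\min_{j:\,y_j>0}v_j/y_j .$$
As in [GS], a *halfspace* is a set
$$H(u,v)=\{y\neq0: u/y\ge v/y\}\cup\{0\},\qquad 0\le u\le v .$$
It is *archimedean* if $u$ and $v$ are positive. In that case it is the solution set of $\max_j y_j/u_j\le\max_j y_j/v_j$.

**Theorem** (Gaubert and Sergeev [GS, Theorem 21]). *Let $V_1,\dots,V_k\subseteq\mathbb R_+^n$ be closed semimodules with $V_1\cap\dots\cap V_k=\{0\}$. Then there are archimedean halfspaces $H_i\supseteq V_i$ with $H_1\cap\dots\cap H_k=\{0\}$.*

The $V_i$ need not be finitely generated, and they need not contain positive vectors.

## 2. Previous work and what is new

**The known proof.** Separation of a point from a closed semimodule goes back to Zimmermann [Z]; see also [CGQ, CGQS]. Separation of two sets was also studied by Briec and Horvath [BH]. The only proof of the full theorem that I know is the one in [GS], and the later account [S] takes the same approach.

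That proof studies the composition $P_k\cdots P_1$ of the projectors onto the $V_i$. Before constructing the halfspaces, it needs four ingredients:

1. continuity of the projectors, including on the boundary of the orthant [CGQS, Theorem 3.11];
2. Brouwer's fixed point theorem, to obtain eigenvectors and define a spectral radius;
3. Nussbaum's nonlinear Collatz–Wielandt theorem [N, Theorem 3.1], to obtain a positive vector that the composition decreases in every coordinate;
4. a perturbation and compactness argument that enlarges each $V_i$ to contain a positive vector while keeping the intersection zero [GS, Proposition 20].

**Other available tools.** Vectors with $T(x)\ll x$ can also be found in two other known ways. For continuous monotone maps $T$ one can use the Knaster–Kuratowski–Mazurkiewicz theorem; see [RW, Section 2]. This again rests on continuity and a topological theorem.

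For monotone homogeneous self-maps of the open orthant, Gaubert and Gunawardena [GG, Lemma 2 and Proposition 1] give an elementary construction, a minimum of rescaled iterates. To use it here, one must arrange that the map preserves positive vectors, prove that its iterates decay, and then build a new vector from the rescaled orbit.

**What is new.** The proof in Section 3 uses none of the ingredients 1–4 and quotes no result from tropical convexity or nonlinear spectral theory. It rests on one observation about the average of the identity and a monotone map $F$ with $0\le F(x)\le x$. When this average is iterated, positive vectors stay positive, and *a coordinate that drops once drops at every later step*. The first fact replaces ingredient 4. The second, together with a squeeze argument, replaces ingredients 1–3. The vector we need is then one of the iterates.

**Borrowed ideas.** The projectors, and their use in defining halfspaces, are standard [CG, CGQ, GS]. Encoding an intersection by a minimum of monotone maps belongs to the game approach to tropical convexity [AGG]. Allamigeon, Boité, Gaubert and Molfessis have applied that approach to separation in tropical support vector machines; see [G]. Averaging with the identity is the iteration of Krasnoselskii and Mann [K, M], used for game operators in, for example, [AGNT]. We need no convergence theorem about it.

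## 3. Proof of the theorem

For $x\in\mathbb R_+^n$, the set $\{v\in V_i:v\le x\}$ is nonempty, compact and stable under maxima. A point of this set with largest coordinate sum is therefore its greatest element. Call it $P_i(x)$, and put $F(x)=\min_iP_i(x)$. The maps $P_i$ and $F$ are order preserving, and
$$0\le F(x)\le P_i(x)\le x. \tag{1}$$
Define
$$x^0=(1,\dots,1),\qquad x^{t+1}=\tfrac12\bigl(x^t+F(x^t)\bigr).$$

**Step 1: the sequence tends to zero.** By (1), $\tfrac12x^t\le x^{t+1}\le x^t$. So the $x^t$ are positive and decrease to a limit $z$. Then $F(x^t)=2x^{t+1}-x^t\to z$, and (1) gives $P_i(x^t)\to z$ for every $i$. Each $V_i$ is closed, so $z$ lies in every $V_i$. Hence $z=0$.

**Step 2: at some step all coordinates drop.** Since $F(x^{t+1})\le F(x^t)$, the recursion gives
$$x^{t+1}-x^{t+2}\ \ge\ \tfrac12\,(x^t-x^{t+1}).$$
So a coordinate that strictly decreases at one step does so at every later step. Every coordinate strictly decreases at some step, because it starts at $1$ and tends to $0$. There are finitely many coordinates, so we can fix $t$ with $x^{t+1}\ll x^t$.

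**Step 3: the halfspaces.** Put
$$a=x^t,\qquad u^i=\tfrac12\bigl(a+P_i(a)\bigr),\qquad H_i=H(u^i,a).$$
These halfspaces are archimedean, since $0\ll u^i\le a$. For $y\ne0$, let $\hat y=(a/y)\,y$ be the largest multiple of $y$ below $a$. It agrees with $a$ in at least one coordinate. By the definition of a halfspace,
$$y\in H_i\iff\hat y\le u^i .$$

If $y\in V_i$, then $\hat y\in V_i$ and $\hat y\le a$, so $\hat y\le P_i(a)\le u^i$. Thus $V_i\subseteq H_i$.

If $y$ lay in every $H_i$, we would have $\hat y\le\min_iu^i=x^{t+1}\ll a$. This is impossible, since $\hat y$ agrees with $a$ in some coordinate. Thus $H_1\cap\dots\cap H_k=\{0\}$. $\blacksquare$

## 4. An example and two consequences

Nothing in this section is needed for the theorem.

**Why one averages.** Let $V_1$ and $V_2$ be the rays through $(1,1)$ and $(2,1)$. Iterating $F$ itself gives
$$(1,1),\quad(1,\tfrac12),\quad(\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac14),\quad\dots$$
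This tends to zero, but the two coordinates never drop together. A similar obstruction to plain iteration appears in [RW].

With averaging, $x^1=(1,\tfrac34)$ and $x^2=(\tfrac78,\tfrac58)\ll x^1$. Step 3 gives $u^1=(\tfrac78,\tfrac34)$ and $u^2=(1,\tfrac58)$, so
$$H_1=\{y:y_1\le\tfrac76y_2\},\qquad H_2=\{y:y_1\ge\tfrac85y_2\}.$$

**Infinite families and Helly's theorem.** The proof also gives the tropical Helly theorem for closed semimodules, for which [GS] and [GM] use separate arguments.

**Corollary 1.** *The theorem holds for every nonempty family $(V_i)_{i\in I}$ of closed semimodules with zero intersection, finite or not. Moreover, some subfamily with at most $n$ members already has zero intersection.*

*Proof.* Section 3 applies word for word with $\inf_i$ in place of $\min_i$. Since $\inf_iu^i\ll a$, for each coordinate $j$ there is an index $i(j)$ with $u^{i(j)}_j<a_j$. A nonzero $y\in H_{i(1)}\cap\dots\cap H_{i(n)}$ would satisfy $\hat y\ll a$, which is impossible. Hence $V_{i(1)}\cap\dots\cap V_{i(n)}=\{0\}$. $\blacksquare$

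**The spectral criterion.** The following equivalence is proved in [GS, Theorem 19] under the assumption that each $V_i$ contains a positive vector. We recover it without that assumption.

**Corollary 2.** *Let $V_1,\dots,V_k$ be closed semimodules and let $T=P_k\cdots P_1$. The following are equivalent.*

- (a) *$V_1\cap\dots\cap V_k=\{0\}$.*
- (b) *There are archimedean halfspaces $H_i\supseteq V_i$ with zero intersection.*
- (c) *$T(a)\le\lambda a$ for some positive vector $a$ and some $\lambda<1$.*
- (d) *If $T(y)=\mu y$ with $y\neq0$, then $\mu<1$.*

*Proof.* The theorem gives (a)⇒(b), and (b)⇒(a) is immediate.

(a)⇒(c). The vector $a$ of Step 3 satisfies $F(a)\ll a$, so $F(a)\le\lambda a$ for some $\lambda<1$. By (1) and monotonicity, $T(a)\le P_i\cdots P_1(a)\le P_i(a)$ for every $i$. Hence $T(a)\le F(a)\le\lambda a$.

(c)⇒(d). By its definition, each $P_i$ commutes with multiplication by positive scalars. With $\hat y=(a/y)y$ we therefore have $\mu\hat y=T(\hat y)\le T(a)\le\lambda a$. A coordinate where $\hat y$ agrees with $a$ gives $\mu\le\lambda$.

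(d)⇒(a). A nonzero common vector $y$ of the $V_i$ would satisfy $T(y)=y$. $\blacksquare$
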